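\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\size}{\mathit{size}}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\Id}{\mathit{Id}}

\begin{document}

\title{Hofer metric, conjugacy classes and\\
a short proof of Entov's action inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entov's action inequalities bound from below the Hofer distance
between the identity and a product of $l$ conjugacy classes in the
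universal cover of $\Ham(M,\omega)$. We prove them for every closed
connected symplectic manifold and every $l$, without K-area and without
gluing fibrations. The connection needed in the proof is given by one
formula on the plane. Its curvature lies in $l$ disjoint squares, and
the required surface is a rectangle from which all but one of these
squares have been removed. The argument also gives the inequalities
for the one-sided Hofer norm.
\end{abstract}

\tableofcontents

\section{Introduction and overview of the main result}

\subsection{Definitions}

\noindent{\bf Hamiltonians.}
Throughout, $(M^{2n},\omega)$ is a closed connected symplectic
manifold, $G=\Ham(M,\omega)$, $\tilde G$ is the universal cover of
$G$, and $S^1=\R/\Z$. We keep the sign conventions of \cite{En1}, so
that $dh=\omega(X_h,\cdot)$. A Hamiltonian $F=\{F_t\}_{0\le t\le1}$ is
{\it normalized} if each $F_t$ has mean value zero. Its flow defines an
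element $[F]\in\tilde G$, whose conjugacy class is written $\cC_F$.

\medskip
\noindent{\bf The distance to a product of conjugacy classes.}
For a tuple $\cC=(\cC_1,\dots,\cC_l)$ of conjugacy classes in
$\tilde G$, $l\ge1$, put
\[
\Upsilon_l(\cC)=\inf_F\int_0^1\max_M|F_t|\,dt,
\qquad
\Upsilon_l^-(\cC)=\inf_F\int_0^1\max_M(-F_t)\,dt,
\]
where $F$ runs over the normalized Hamiltonians with
$[F]\in\cC_1\cdots\cC_l$. The first number is the Hofer distance from
$\Id$ to $\cC_1\cdots\cC_l$, introduced by M.~Entov in \cite{En1}.
The second is its one-sided version. By the normalization,
$0\le\Upsilon_l^-\le\Upsilon_l$.

\medskip
\noindent{\bf Action.}
Let $H=(H_1,\dots,H_l)$ be normalized Hamiltonians
$S^1\times M\to\R$ and let $\cC_H=(\cC_{H_1},\dots,\cC_{H_l})$. An
element $\hat\gamma$ of the set $\cP(H)$ is represented by contractible
1-periodic orbits $\gamma_i$ of $H_i$ together with spanning discs
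$f_i$, $i=1,\dots,l$. Two systems of discs are identified if their
total difference is torsion in $H_2(M,\Z)$. The {\it action} of
$\hat\gamma$ is
\[
\cA_H(\hat\gamma)=-\sum_{i=1}^l\Big(\int_{D^2}f_i^*\omega
+\int_0^1H_i(t,\gamma_i(t))\,dt\Big).
\]

\subsection{The main result}

Entov associates to $H$ a number $\size(H)\in(0,+\infty]$, which
measures how far a certain deformation of symplectic forms can be
continued. He calls $\hat\gamma$ {\it durable} if pseudo-holomorphic
sections asymptotic to $\hat\gamma$ exist for values of the deformation
parameter tending to $\size(H)$. The full definitions are recalled in
Sections~\ref{s-fibr} and~\ref{s-acs}.

\begin{thm}[cf.\ {\cite[Theorem 1.3.1]{En1}}]\label{t-main}
If $H=(H_1,\dots,H_l)$ are normalized time-dependent Hamiltonians and
$\hat\gamma\in\cP(H)$ is durable, then
\[
\Upsilon_l(\cC_H)\ \ge\ \Upsilon_l^-(\cC_H)\ \ge\ \cA_H(\hat\gamma).
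\]
\end{thm}

The inequality between the outer terms is the main theorem of
\cite{En1}. Neither semi-positivity of $M$ nor non-degeneracy of the
orbits is assumed. By verifying durability in examples, Entov deduced
from it the Agnihotri--Belkale--Woodward inequalities \cite{AW,Be} and
the length-minimizing property of slow autonomous flows. We do not
revisit these applications.

\subsection{Previously known arguments}

The proof in \cite{En1} (see also the sketch in \cite[\S4.4]{McD2})
follows a scheme due to L.~Polterovich \cite{Po1,Po2}. Positivity of the
area of a holomorphic section bounds $\size(H)$ from above, and a
construction bounds it from below by $1/\Upsilon_l(\cC_H)$. We keep this
scheme, which is built into the definition of durability.

Most of the work lies in the lower bound, which is obtained in
\cite[\S\S3, 10, 11]{En1} in four stages. First, $\Upsilon_l$ is
rewritten as an infimum over systems of $l$ paths. Second, it is
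identified with the inverse of a K-area, by cutting a surface into $l$
cylinders, constructing a connection over each one from a path of
constant speed, and gluing. Third, homotopy classes of connections are
matched with those of systems of paths in order to pass to $\tilde G$.
Fourth, K-area is compared with size by Polterovich's method.

Related estimates in positive genus appear in \cite{En2} and, for the
one-sided norm, in \cite{LT,LS}. Flat connections over a pair of pants
were constructed in work on spectral invariants \cite{Sch,Oh};
concatenated Hamiltonians are used for this purpose in
\cite[\S11]{FOOO}. The construction closest to ours is the strip
technique of A.~Kislev and E.~Shelukhin \cite{KS} (see also \cite{AAC}),
which obtains flat connections by supporting Hamiltonian terms in strips.

\subsection{An overview of the proof}

We observe that the connection for arbitrary $l$ is a {\it restriction}
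of the familiar connection for $l=1$. Given $\varphi_i\in\cC_{H_i}$,
let $\{F_y\}$ generate a path with $l$ legs,
\[
\Id\ \longrightarrow\ \varphi_1\varphi_2\cdots\varphi_l\
\longrightarrow\ \varphi_2\cdots\varphi_l\ \longrightarrow\ \cdots\
\longrightarrow\ \varphi_l,
\]
which pauses between the legs. If $\beta$ is a cut-off function, the
connection $\beta(x)F_y\,dy$ on a large rectangle has boundary holonomy
$\varphi_l$, and its curvature lies in $l$ squares, one for each leg.
Remove all the squares except the first. The new boundary circles have
holonomies $\varphi_1,\dots,\varphi_{l-1}$. The remaining curvature
comes from the first leg alone, and the length of that leg is the
quantity minimized in $\Upsilon_l$. The symplectic forms can then be
written down explicitly. This computation (Section~\ref{s-size})
replaces all four stages above. In particular, the identity between
$\Upsilon_l$ and inverse K-area is neither used nor reproved.

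The cut-off connection itself is standard. So is the device of making
its curvature non-negative by adding a form from the base, which is what
produces one-sided norms; see \cite{Po2,McD1}.

The upper bound is Entov's area identity. We derive it from Stokes'
formula, without extending the fibration over capping discs
(Section~\ref{s-proof}). No change of trivialization is needed there,
because compatibility with the almost complex structure already
determines the connection along the boundary.

Sections~\ref{s-fibr} and~\ref{s-acs} set out the hypothesis of the
theorem. The proof occupies Sections~\ref{s-proof} and~\ref{s-size} and
uses no result of \cite{En1}.

\section{Fibrations over a surface with boundary and weak coupling}
\label{s-fibr}

\subsection{The surface $\Sigma$}

Fix a compact connected oriented surface $\Sigma$ of genus zero with
boundary circles $T_1,\dots,T_l$, and an area form $\Omega$ of total
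area $1$. The circles carry the boundary orientation. Put
$P=\Sigma\times M$. Forms on $\Sigma$ and on $M$ are pulled back to $P$
without change of notation, and $d_M$ is the differential along $M$.

Near $T_i$ we use positively oriented collar coordinates
$(r,t)\in[0,1]\times S^1$ with $T_i=\{r=1\}$. A diffeomorphism
$r=r(s)$ from $[0,+\infty)$ to $[0,1)$ turns the interior
$\Sigma^\circ$ into a surface with cylindrical ends, with coordinates
$(s,t)$. Fix a complex structure $j$ on $\Sigma^\circ$ such that
$j\partial_s=\partial_t$ on the ends.

\subsection{Connections and holonomies}

A Hamiltonian connection on $P\to\Sigma$ is given by a 1-form $K$ on
$\Sigma$ with values in the functions of mean zero on $M$. The
horizontal lift of $\xi\in T\Sigma$ is $\xi+X_{K(\xi)}$. If $K$ is
regarded as a 1-form on $P$, the {\it coupling form} of the connection
\cite{GLS} is $\tilde\omega_K=\omega+dK$. For $Y,w$ tangent to $M$ we
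have $dK(Y,w)=0$ and $dK(\xi,w)=-d_M(K(\xi))(w)$, so
\begin{equation}\label{e-coupling}
\tilde\omega_K(\xi+Y,w)=\omega(Y-X_{K(\xi)},w).
\end{equation}

Parallel transport along a path $c$ in $\Sigma$ is the flow of the
Hamiltonian $K(\dot c)$, so it defines an element
$\hol(c)\in\tilde G$. This element depends continuously on $c$, is
multiplicative under concatenation and is inverted when $c$ is
reversed. For a loop, its conjugacy class does not depend on the base
point.

To describe the connections admitted in \cite{En1}, cut $\Sigma$ along
$l$ arcs with common endpoints into $l$ annuli, the $i$-th of which
contains $T_i$. Sweep out this annulus by loops $c_i^\nu$,
$0\le\nu\le1$, where $c_i^0$ runs along the cuts and $c_i^1=T_i$. The
loops $c_i^0$ cancel one another when concatenated:
\begin{equation}\label{e-cancel}
\hol(c_1^0)\cdots\hol(c_l^0)=\Id.
\end{equation}
Let $a_i(\nu)\in G$ be the projection of $\hol(c_i^\nu)$.

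\begin{defin}\label{d-L}
A connection belongs to $\cL(H)$ if it is flat near $\partial\Sigma$
and the paths $a_i$ admit lifts $\tilde a_i$ to $\tilde G$ with
$\tilde a_i(1)\in\cC_{H_i}$ and
$\tilde a_1(0)\cdots\tilde a_l(0)=\Id$.
\end{defin}

This is the set $\cL^{fit}_{\{c\}}([\varphi_H])$ of
\cite[\S\S3.6, 3.7]{En1}. There one prolongs each $a_i$ to the identity
by a path in the class determined by $H_i$, which amounts to choosing a
lift that ends in $\cC_{H_i}$. One then asks that the product of the
prolonged paths be a contractible loop, which is the last equality in
Definition~\ref{d-L}.

We need only one consequence of the definition, obtained from
(\ref{e-cancel}) by taking $\tilde a_i(\nu)=\hol(c_i^\nu)$:
\begin{itemize}
\item[$(*)$] {\it A connection which is flat near $\partial\Sigma$ and
satisfies $\hol(T_i)\in\cC_{H_i}$ for all $i$ belongs to $\cL(H)$.}
\end{itemize}

\subsection{Weak coupling and size}

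\begin{defin}[{\cite[\S3.7]{En1}}]\label{d-size}
A {\it weak coupling family} for $K$ is a smooth family of closed
2-forms $\Omega_\tau$ on $P$, $0\le\tau\le\varepsilon$, such that
\begin{itemize}
\item[(i)] $\Omega_0=\Omega$;
\item[(ii)] $\Omega_\tau-\Omega-\tau\tilde\omega_K$ is zero in
$H^2(P,\partial P)$, that is, it equals $d\lambda_\tau$ for a 1-form
$\lambda_\tau$ whose pullback to $\partial P$ vanishes;
\item[(iii)] on every fiber $\Omega_\tau$ is a multiple of $\omega$;
\item[(iv)] $\Omega_\tau$ is non-degenerate for $\tau>0$.
\end{itemize}
The number $\size(H)$ is the supremum of those $\varepsilon$ for which
some $K\in\cL(H)$ has such a family.
\end{defin}

\begin{prop}\label{p-size}
With the convention $1/0=+\infty$,
\[
\size(H)\ \ge\ 1/\Upsilon_l^-(\cC_H).
\]
\end{prop}

The proof is given in Section~\ref{s-size}.

\section{Almost complex structures and moduli spaces}\label{s-acs}

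The notions in this section are those of \cite[\S\S1.3, 4]{En1}.

\subsection{The classes $\cT(H)$ and $\cT_\tau(H)$}

\begin{defin}
The class $\cT(H)$ consists of the almost complex structures $\tilde J$
on $\Sigma^\circ\times M$ with the following properties. The projection
to $(\Sigma^\circ,j)$ is holomorphic, the structures induced on the
fibers are $\omega$-compatible, and for some $\omega$-compatible $J$ on
$M$ one has, far out on the $i$-th end,
\begin{equation}\label{e-J}
\tilde J\partial_s=\partial_t+X_{H_i},\qquad
\tilde Jw=Jw\quad(w\in TM).
\end{equation}
For $0<\tau<\size(H)$, the class $\cT_\tau(H)$ consists of those
$\tilde J\in\cT(H)$ which are compatible with the member $\Omega_\tau$
of some weak coupling family for some $K\in\cL(H)$.
\end{defin}

Compatibility means that $\Omega_\tau(\cdot,\tilde J\cdot)$ is a
Riemannian metric; in particular $\tilde J$ preserves $\Omega_\tau$.
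Condition (\ref{e-J}) says exactly that the holomorphic sections over
that part of the end are the graphs of solutions of Floer's equation
$\partial_sv+J\partial_tv-\nabla H_i=0$, where $\nabla H_i=JX_{H_i}$.

\subsection{The spaces $\cM(\hat\gamma,H,\tilde J)$ and durability}

Write a section as $u(z)=(z,v(z))$, and let $v_i(s,t)$ be the
restriction of $v$ to the $i$-th end.

\begin{defin}\label{d-M}
The space $\cM(\hat\gamma,H,\tilde J)$ consists of the
$\tilde J$-holomorphic sections over $\Sigma^\circ$ such that
$v_i(s,\cdot)\to\gamma_i$ as $s\to+\infty$, and such that $v$, closed up
by the oppositely oriented discs $f_i$, gives a torsion class in
$H_2(M,\Z)$. An element $\hat\gamma\in\cP(H)$ is {\it durable} if there
are $\tau_k\nearrow\size(H)$ and $\tilde J_k\in\cT_{\tau_k}(H)$ with
$\cM(\hat\gamma,H,\tilde J_k)\ne\emptyset$ for all $k$.
\end{defin}

\begin{rem}
As usual, the loops $v_i(s,\cdot)$ are understood to converge in $C^1$.
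Uniform convergence would define the same space. Indeed, by the
generalized Weierstrass theorem \cite[Ch.~III]{Hu}, a locally uniformly
convergent sequence of pseudo-holomorphic maps from an open Riemann
surface to a closed almost complex manifold converges locally with all
derivatives. It applies to the maps
$(s,t)\mapsto(s\bmod 1,\,t,\,v_i(s+k,t))$, $k\to\infty$, from
$(-1,2)\times S^1$ to $S^1\times S^1\times M$ with the structure
(\ref{e-J}).
\end{rem}

\section{Proof of Theorem~\ref{t-main}}\label{s-proof}

\subsection{The area of a holomorphic section}

\begin{lem}[cf.\ {\cite[\S5]{En1}}]\label{l-area}
Let $\Omega_\tau$, $\tau>0$, belong to a weak coupling family for a
connection $K$, and let $\tilde J\in\cT(H)$ be compatible with
$\Omega_\tau$. Then every $u\in\cM(\hat\gamma,H,\tilde J)$ satisfies
\[
\int_{\Sigma^\circ}u^*\Omega_\tau=1-\tau\cA_H(\hat\gamma).
\]
\end{lem}

The theorem follows at once from the lemma and
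Proposition~\ref{p-size}. Since $\Upsilon_l^-\ge0$, we may suppose that
$\cA_H(\hat\gamma)>0$. A holomorphic curve has non-negative area, so
durability and the lemma give $\tau_k\le1/\cA_H(\hat\gamma)$ for a
sequence $\tau_k\nearrow\size(H)$. Therefore
\[
1/\Upsilon_l^-(\cC_H)\ \le\ \size(H)\ \le\ 1/\cA_H(\hat\gamma),
\]
which is the required inequality. \qed

\subsection{The proof of Lemma~\ref{l-area}}

\noindent{\bf The connection along the boundary.}
We claim that $K(\partial_t)=H_i$ over $T_i$. Fix $t$ and $w\in TM$. By
(\ref{e-J}) and the $\tilde J$-invariance of $\Omega_\tau$, for large
$s$ we have
\[
\Omega_\tau(\partial_t+X_{H_i},Jw)=\Omega_\tau(\partial_s,w)
=r'(s)\,\Omega_\tau(\partial_r,w).
\]
The form $\Omega_\tau$ is smooth on the compact manifold $P$. Since $r$
is bounded, $r'(s)\to0$ along some sequence $s\to+\infty$. Hence the
left-hand side vanishes at $r=1$. There both of its arguments are
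tangent to $\partial P$, and $\Omega$ and $d\lambda_\tau$ pull back to
zero on $\partial P$. By (\ref{e-coupling}) we get
\[
\tau\,\omega(X_{H_i}-X_{K(\partial_t)},Jw)=0\quad\text{for all }w.
\]
The functions $H_i(t,\cdot)$ and $K(\partial_t)$ both have mean zero
and $M$ is connected, so they coincide.

\medskip
\noindent{\bf Stokes' formula.}
Put $\alpha=\tau K+\lambda_\tau$. Then
$\Omega_\tau=\Omega+\tau\omega+d\alpha$, and by the claim $\alpha$
pulls back to $\tau H_i\,dt$ on $T_i\times M$. Let $\Sigma_R$ be
$\Sigma^\circ$ with its ends truncated at $s=R$. We have
\[
\int_{\Sigma_R}u^*\Omega_\tau=\int_{\Sigma_R}\Omega
+\tau\int_{\Sigma_R}v^*\omega+\int_{\partial\Sigma_R}u^*\alpha .
\]
Let $R\to+\infty$. The first term tends to $1$. The boundary loops of
$u(\Sigma_R)$ converge in $C^1$ to the graphs of the $\gamma_i$ over
the $T_i$, so the third term tends to
$\tau\sum_i\int_0^1H_i(t,\gamma_i(t))\,dt$.

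For the second term, join $v_i(R,t)$ to $\gamma_i(t)$ by shortest
geodesics. The resulting cylinders have area tending to zero, and for
large $R$ they are homotopic, relative to the boundary, to the
discarded ends of $v$. Together with $v|_{\Sigma_R}$ and the oppositely
oriented discs $f_i$ they therefore represent a torsion class, on which
$\omega$ vanishes. So the second term tends to
$\tau\sum_i\int f_i^*\omega$. The three limits add up to
$1-\tau\cA_H(\hat\gamma)$. \qed

\section{Proof of Proposition~\ref{p-size}}\label{s-size}

Fix $\varepsilon>0$ with $\varepsilon\,\Upsilon_l^-(\cC_H)<1$. It
suffices to find $K\in\cL(H)$ with a weak coupling family defined on
$[0,\varepsilon]$.

By the definition of $\Upsilon_l^-$, there are
$\varphi_i\in\cC_{H_i}$ and a normalized Hamiltonian $F^0$ with
$[F^0]=\varphi_1\cdots\varphi_l$ and
$\int_0^1\max_M(-F^0_t)\,dt<1/\varepsilon$. Approximating the integrand
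from above, choose a smooth function $m\ge0$ on $[0,1]$ with
\begin{equation}\label{e-m}
F^0_t+m(t)\ge0,\qquad b:=\int_0^1m(t)\,dt<1/\varepsilon .
\end{equation}
For $1\le i\le l-1$ take any normalized Hamiltonian $F^i$ with
$[F^i]=\varphi_i^{-1}$.

\medskip
\noindent{\bf The connection.}
Let $\beta:\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on
$(-\infty,1/3]$ and to $1$ on $[2/3,+\infty)$. On the $(x,y)$-plane set
\[
K=\beta(x)\,F_y\,dy,\qquad\text{where}\quad
F_y=\sum_{i=0}^{l-1}\beta'(y-2i)\,F^i_{\beta(y-2i)} .
\]
Thus $F_y$ generates $[F^i]$ as $y$ runs through $[2i,2i+1]$, and it
vanishes outside the middle thirds of these intervals. The horizontal
fields $\partial_x$ and $\partial_y+\beta(x)X_{F_y}$ commute wherever
$\beta'(x)F_y$ is the zero function on $M$. So the curvature is
supported in the interiors of the disjoint squares
\[
Q_i=[0,1]\times[2i,2i+1],\qquad i=0,\dots,l-1 .
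\]
They lie inside the rectangle $Q=[-1,2]\times[-1,2l]$. Round off all
the corners of $Q$ and the $Q_i$ within distance $1/4$, where $K=0$. By
the classification of surfaces we may identify
\[
\Sigma=Q\setminus\operatorname{int}(Q_1\cup\dots\cup Q_{l-1}),
\]
preserving orientation, so that $T_l$ is $\partial Q$ oriented
counterclockwise and $T_i$, $i<l$, is $\partial Q_i$ oriented
clockwise. The square $Q_0$ is not removed. The form $\Omega$ becomes
some positive multiple of $dx\wedge dy$, and we need to know nothing
more about it.

The connection $K$ is flat near $\partial\Sigma$. On each boundary
rectangle it vanishes except on the right side, where it equals
$F_y\,dy$. This side is traversed downwards on $T_i$, $i<l$, and
upwards on $T_l$. Hence
\begin{align*}
\hol(T_i)&=[F^i]^{-1}=\varphi_i\qquad(i<l),\\
\hol(T_l)&=[F^{l-1}]\cdots[F^1]\,[F^0]
=\varphi_{l-1}^{-1}\cdots\varphi_1^{-1}\,\varphi_1\cdots\varphi_l
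=\varphi_l
\end{align*}
in $\tilde G$. By $(*)$, $K\in\cL(H)$.

\medskip
\noindent{\bf The symplectic forms.}
Since $\varepsilon b<1$, there is a smooth function
$\chi:\Sigma\to[0,1]$, vanishing near $\partial\Sigma$, with
$\int_\Sigma\chi\Omega>\varepsilon b$. The 2-forms
\[
\eta=\beta'(x)\beta'(y)\,m(\beta(y))\,dx\wedge dy,
\qquad
\sigma=\frac{b\,\chi\,\Omega}{\int_\Sigma\chi\Omega}
\]
have compact support in the connected surface $\Sigma^\circ$, and both
have integral $b$. So $\eta-\sigma=d\lambda$ for a 1-form $\lambda$ with
compact support in $\Sigma^\circ$. Define
\[
\Omega_\tau=\Omega+\tau(\omega+dK+\eta-\sigma),
\qquad 0\le\tau\le\varepsilon .
\]
These forms are closed and satisfy (i)--(iii) of
Definition~\ref{d-size}, with $\lambda_\tau=\tau\lambda$. They even
coincide with $\Omega+\tau\tilde\omega_K$ near $\partial P$.

It remains to check (iv). Over $\Sigma$, only the summand $i=0$ of $F_y$
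contributes to $\beta'(x)F_y$, because the other squares have been
removed. Therefore
\[
\Omega_\tau=\tau\omega+\tau\beta(x)\,d_MF_y\wedge dy+\theta_\tau,
\]
where
\[
\theta_\tau=(\Omega-\tau\sigma)
+\tau\beta'(x)\beta'(y)\big(F^0_{\beta(y)}+m(\beta(y))\big)\,
dx\wedge dy .
\]
The first summand of $\theta_\tau$ is a positive multiple of
$dx\wedge dy$ by the choice of $\chi$, and the second is a non-negative
multiple by (\ref{e-m}). In $\Omega_\tau$ the differential $dx$ occurs
only in $\theta_\tau$, and $\theta_\tau\wedge dy=0$. Consequently, for
$0<\tau\le\varepsilon$,
\[
\Omega_\tau^{\,n+1}=(n+1)\,\tau^n\,\omega^n\wedge\theta_\tau
\]
vanishes nowhere. Thus $\size(H)\ge\varepsilon$. This proves
Proposition~\ref{p-size}, and with it Theorem~\ref{t-main}. \qed

\end{document}
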